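# Sharp moment conditions for the existence of $q$-Bass martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acciaio and Marini proved that on the real line a $q$-Bass martingale joins every irreducible pair of marginals with finite first moments, for every absolutely continuous reference law $q$. We determine how this theorem extends to $\mathbb R^d$. For $d\ge3$ and $1\le p<\infty$, existence holds for all irreducible pairs with finite $p$-th moments if and only if $q$ has a finite moment of the conjugate order (compact support if $p=1$). This condition is sufficient in every dimension, and its exponent is also sharp in the plane. For Gaussian $q$ and $d\ge3$, the sharp condition on the marginals is $L\sqrt{\log L}$, so first moments do not suffice. On the line, we replace the hypotheses of Acciaio and Marini by a necessary and sufficient condition and prove uniqueness.

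## 1. Introduction

### Setting

Let $\mathcal P_p$, $0<p<\infty$, be the probability measures on $\mathbb R^d$ with finite $p$-th moment, and $\mathcal P_\infty$ those with compact support. For $p\in[1,\infty]$, let $p'$ be the conjugate exponent. For $\mu,\nu\in\mathcal P_1$ in convex order, $\mathcal M(\mu,\nu)$ is the set of martingale couplings $\pi=\mu(dx)\pi_x(dy)$. The pair is *irreducible* if, whenever $\mu(A)>0$ and $\nu(B)>0$, some $\pi\in\mathcal M(\mu,\nu)$ charges $A\times B$.

Let $(q_x)$ be a Borel family of absolutely continuous probability measures. Let $X\sim\mu$ and $\mathrm{Law}(Z\mid X)=q_X$. A *Bass pair* consists of a Borel map $a:\mathbb R^d\to\mathbb R^d$ and a proper lower semicontinuous convex function $v:\mathbb R^d\to(-\infty,\infty]$ such that
$$Y=\nabla v(a(X)+Z)\ \text{ exists a.s.},\qquad Y\sim\nu,\qquad E[Y\mid X]=X.$$
Except in Theorem A and Section 2, we take $q_x=q$ constant. The law of $(X,Y)$ is then called a *$q$-Bass martingale*.

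The Bass measure $\alpha=a_\#\mu$ satisfies $(\nabla v)_\#(\alpha*q)=\nu$. The map $\int\nabla v(\cdot+z)\,q(dz)$ sends $\alpha$ to $\mu$ and is injective on a set of full $\alpha$-measure. Conversely, by Lemma 1 below, any $(\alpha,v)$ with these two push-forward properties yields a Bass pair. For $d=1$ our definition is therefore that of [AM2].

Tschiderer [T] takes $v$ finite. This is automatic if the convex hull of $\operatorname{supp}q$ is $\mathbb R^d$. Like [AM2] and [Ma], we do not require it.

### Known results

- For Gaussian $q$, existence holds for irreducible pairs in $\mathcal P_2$ (Backhoff-Veraguas, Beiglböck, Schachermayer and Tschiderer [BBST]). It also holds in $\mathcal P_p$ for $p>1$ (Hasenbichler, Joseph, Loeper, Obłój and Pammer [HJLOP]).
- Tschiderer [T] conjectured existence for absolutely continuous $q$ under "suitable integrability conditions".
- For $d=1$, Acciaio and Marini [AM2, Theorem 1.1] proved existence for all irreducible pairs in $\mathcal P_1$, with no integrability condition on $q$. For compactly supported $q$ they also treat certain pairs with finitely many irreducible components.
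- Ercan [E, §17] proved existence in $\mathbb R^d$ for general references in the second-moment setting, and determined when $v$ can always be taken finite.
- Marini [Ma, Theorem 4.3] treated continuous families $(q_x)$, for compactly supported marginals with $\operatorname{supp}\mu$ in the interior of the convex hull of $\operatorname{supp}\nu$. See [Ma] also for related one-dimensional work of Beiglböck, Hasenbichler and Pammer.
- Beiglböck, Hasenbichler and Pammer [BHP] showed that Bass martingales need not be unique or optimal when $d\ge2$.

To our knowledge, no irreducible pair without a Bass pair was known.

### New results

Write $Q$ for quantile functions, and let $Y\sim\nu$.

**Theorem A.** *Let $(\mu,\nu)$ be an irreducible pair in $\mathcal P_1$, and let $(q_x)$ be any Borel family of absolutely continuous laws. Suppose that*
$$\int_0^1Q_{|Y|}(u)\,Q_{|Z|}(u)\,du<\infty.\tag{1}$$
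*Then there is a Bass pair. It can be chosen to maximise $E[Y\cdot Z]$ over all couplings of $(X,Z)$ with $Y\sim\nu$ such that $E[Y\mid X]=X$. If $d=1$, a Bass pair exists without (1).*

Call $q$ *$p$-universal* if every irreducible pair in $\mathcal P_p$ admits a $q$-Bass martingale. By [AM2], every absolutely continuous law on $\mathbb R$ is $1$-universal. Our main result is the following.

**Theorem B.** *Let $q$ be absolutely continuous on $\mathbb R^d$ and let $p\in[1,\infty]$.*

1. *If $q\in\mathcal P_{p'}$, then $q$ is $p$-universal.*
2. *If $d\ge3$ and $p<\infty$, then $q$ is $p$-universal if and only if $q\in\mathcal P_{p'}$.*
3. *If $d\ge2$ and $q$ is $p$-universal, then $q\in\mathcal P_r$ for all $0<r<p'$.*

Part 1 follows from Theorem A and Hölder's inequality; for $p=2$ see [E]. Parts 2 and 3 identify the integrability that Tschiderer's conjecture requires.

**Theorem C.** *Let $q$ be standard Gaussian. Every irreducible pair with $\int|y|\sqrt{\log(2+|y|)}\,d\nu<\infty$ admits a Bass martingale. If $d\ge3$ and $\omega\ge1$ is nondecreasing with $\omega(t)=o(\sqrt{\log t})$, then some irreducible pair with $\int|y|\,\omega(|y|)\,d\nu<\infty$ admits none.*

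For $d=1$ we settle the reducible case as well. Put $C_\rho(x)=\int(y-x)^+\rho(dy)$. Let $I_i$ be the components of $\{C_\mu<C_\nu\}$, and set $\mu_i=\mu|_{I_i}$ and $\eta=\mu-\sum_i\mu_i$. By [BJ, Theorem A.4], $\nu=\eta+\sum_i\nu_i$, where $\mu_i,\nu_i$ are in convex order and $\{C_{\mu_i}<C_{\nu_i}\}=I_i$. Every martingale coupling fixes $\eta$ and sends $\mu_i$ to $\nu_i$. The interval $I_i$ is the interior of the convex hull of $\operatorname{supp}\nu_i$.

The *blocks* are the intervals $I_i$ and the singletons charged by $\eta$. An endpoint of $I_i$ is *inner* if another block lies on that side of $I_i$.

**Theorem D.** *Let $d=1$, let $\mu,\nu\in\mathcal P_1$ be in convex order, and let $q$ be absolutely continuous. Put $z_-=\inf\operatorname{supp}q$ and $z_+=\sup\operatorname{supp}q$. A $q$-Bass martingale exists if and only if $\eta$ is purely atomic (possibly zero) and the applicable condition below holds.*

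- *Both $z_\pm$ finite: only finitely many blocks lie between any two blocks, and every inner endpoint $c$ of every $I_i$ satisfies $c\notin\operatorname{supp}\mu_i$ or $\nu_i(\{c\})>0$.*
- *Only $z_-$ finite: there is one block, or the blocks are $I_1=(l,r)$ and $\{r\}$ with $\nu_1(\{r\})>0$. The case where only $z_+$ is finite is symmetric.*
- *Both infinite: there is one block.*

*The $q$-Bass martingale is unique whenever it exists. If the pair is irreducible and $\operatorname{supp}q$ is an interval, the Bass measure is unique up to translation.*

The reducible case of [AM2, Theorem 1.1] corresponds to $\eta=0$, finitely many blocks, and $c\notin\operatorname{supp}\mu_i$ at all inner endpoints. The last assertion removes the moment, density and endpoint hypotheses of [AM2, Theorem 1.2].

We do not determine the borderline in Theorem B when $d=2$ or $p=\infty$. In particular, the Gaussian case with first moments in the plane is left open.

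## 2. Proof of Theorem A

Write $F_v(w,y)=v(w)+v^*(y)-w\cdot y\ge0$. This vanishes exactly when $y\in\partial v(w)$.

**Lemma 1.** *Suppose that $X\sim\mu$, $Y\sim\nu$, $\mathrm{Law}(Z\mid X,A)=q_X$, $E[Y\mid X,A]=X$, and $Y\in\partial v(A+Z)$ a.s. Then $Y=\nabla v(a(X)+Z)$ a.s. for some Borel map $a$.*

*Proof.* A convex function is differentiable at Lebesgue-almost every point of its domain, so $Y=\nabla v(A+Z)$. Call $(x,a)$ *good* if $\nabla v(a+\cdot)$ exists $q_x$-a.e. and has mean $x$. Then $(X,A)$ is a.s. good.

If $(x,a)$ and $(x,a')$ are good, then
$$(\nabla v(a+z)-\nabla v(a'+z))\cdot(a-a')=F_v(a+z,\nabla v(a'+z))+F_v(a'+z,\nabla v(a+z))$$
has $q_x$-integral zero. Both terms on the right therefore vanish, and the two gradients agree $q_x$-a.e.

It remains to select good pairs measurably. Write $(X,A)$ in law as $(X,g(X,U))$, with $g$ Borel and $U$ an independent uniform variable. By Fubini, $a=g(\cdot,u)$ works for almost every $u$. ∎

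If $\nu$ is a Dirac mass, take $v$ affine. Otherwise (1) implies $E|Z|<\infty$. Translating the marginals and projecting $Z$ onto the linear span of $\operatorname{supp}\nu-\operatorname{supp}\nu$, we may assume that
$$I=\operatorname{int}\operatorname{conv}\operatorname{supp}\nu\neq\emptyset .$$

There is $\hat\pi\in\mathcal M(\mu,\nu)$ with $\operatorname{supp}\hat\pi_x=\operatorname{supp}\nu$ for $\mu$-a.e. $x$. Indeed, fix an open ball $B$ with $\nu(B)>0$. Taking countable convex combinations shows that $\mu\{x:\pi_x(B)>0\}$ attains its maximum over $\pi$. Irreducibility forces this maximum to be $1$. Now average over a countable base of balls. Since $x$ is the barycentre of $\hat\pi_x$, it follows that $\mu(I)=1$.

**Step 1: a penalised problem.** Let $\mathcal C$ be the weakly compact convex set of couplings of $(X,Z)$ with $Y\sim\nu$. Let $\mathcal C_0$ consist of those with $E[Y\mid X]=X$.

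Under (1), put $Z_n=Z$. If $d=1$ and (1) fails, let $Z_n$ be $Z$ clipped to $[-\sqrt n,\sqrt n]$. In both cases $M_n=\int_0^1Q_{|Y|}Q_{|Z_n|}=o(n)$. For $P\in\mathcal C$ and $a\in L^\infty(\mu;\mathbb R^d)$ with $|a|\le n$, put
$$\mathcal L_n(a,P)=E_P[Z_n\cdot Y+a(X)\cdot(Y-X)].$$

The layer-cake formula gives $E_P[|Y||Z_n|1_B]\le\int_{1-P(B)}^1Q_{|Y|}Q_{|Z_n|}$ for every event $B$. Hence the integrand of $\mathcal L_n$ is uniformly integrable over $\mathcal C$. Approximating $a$ in $\mu$-measure by uniformly bounded continuous maps shows that $\mathcal L_n$ is continuous in $P$. It is weak\* continuous in $a$, and affine in each variable.

The minimax theorem gives a saddle point $(a_n,P_n)$, minimising in $a$ and maximising in $P$. Write $E_n=E_{P_n}$ and $\delta_n=E_n|E_n[Y\mid X]-X|$. Then
$$E_P[Z_n\cdot Y]\le\mathcal L_n(a_n,P_n)=E_n[Z_n\cdot Y]-n\delta_n\qquad(P\in\mathcal C_0).\tag{2}$$
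Thus $\delta_n\le2M_n/n\to0$.

Put $W_n=a_n(X)+Z_n$. Every coupling of $W_n$ and $Y$ lifts to $\mathcal C$, so $P_n$ maximises $E[W_n\cdot Y]$ over all such couplings. By the usual local rearrangement argument [GM], the law of $(W_n,Y)$ under $P_n$ has cyclically monotone support.

**Step 2: passage to the limit.** Suppose that, along a subsequence, $A_n=a_n(X)-w_n$ is tight for some constants $w_n$. Let $(X,Z,A,Y)$ be a limit point in law of $(X,Z,A_n,Y)$ under $P_n$. For bounded continuous $f,g$,
$$E_n\Big[f(X,A_n)\Big(g(Z)-\int g\,dq_X\Big)\Big]=0,\qquad |E_n[f(X,A_n)(Y-X)]|\le\|f\|_\infty\delta_n.$$
Both relations pass to the limit, because the laws of $X$ and $Y$ are fixed. Hence $\mathrm{Law}(Z\mid X,A)=q_X$ and $E[Y\mid X,A]=X$.

Cyclical monotonicity of the support is preserved under weak limits [Mc]. Rockafellar's theorem therefore gives $v$ with $Y\in\partial v(A+Z)$, and Lemma 1 gives a Bass pair. Under (1), it is optimal by (2) and uniform integrability. It remains to prove tightness.

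**Step 3: tightness under (1).** The use of irreducibility to bound potentials follows [BBST, HJLOP].

Choose $v_n$ with $F_n(W_n,Y)=0$ $P_n$-a.s., where $F_n=F_{v_n}$. Both $v_n(W_n)$ and $v_n^*(Y)$ are integrable, since their sum is integrable and both functions have affine minorants. Let $\hat P=\mu(dx)q_x(dz)\hat\pi_x(dy)\in\mathcal C_0$. By Jensen's inequality and (2),
$$E[F_n(W_n,X)]\le E_{\hat P}[F_n(W_n,Y)]=\mathcal L_n(a_n,P_n)-\mathcal L_n(a_n,\hat P)\le2M_1.\tag{3}$$

By Fatou's lemma there are a point $(x_0,z_0)$ with $\operatorname{supp}\hat\pi_{x_0}=\operatorname{supp}\nu$ and a subsequence such that
$$\sup_n\int g_n\,d\hat\pi_{x_0}<\infty,\qquad\text{where } g_n=F_n(w_n,\cdot)\ge0,\quad w_n=a_n(x_0)+z_0.$$
Condition $\hat\pi_{x_0}$ on any ball centred in $\operatorname{supp}\nu$. By Jensen's inequality, the convex function $\sup_ng_n$ is finite at the resulting barycentre. The closure of its domain thus contains $\operatorname{supp}\nu$. So it is finite, and hence locally bounded, on $I$.

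Let $S\subset I$ be compact, with its closed $\varepsilon$-neighbourhood contained in $I$. For $x\in S$, $|y-x|\le\varepsilon$ and $w\in\operatorname{dom}v_n$,
$$F_n(w,x)\ge F_n(w,x)-F_n(w,y)=g_n(x)-g_n(y)+(w-w_n)\cdot(y-x).$$
Optimising in $y$ gives $\varepsilon|w-w_n|\le F_n(w,x)+C_S$. By (3), $E[|W_n-w_n|1_{\{X\in S\}}]$ is bounded. Since $\mu(I)=1$, the sequence $A_n=W_n-w_n-Z$ is tight.

**Step 4: tightness when $d=1$.** We adapt the contact-point argument of [AM2]. Strict Jensen for $\hat\pi$ shows that $\{C_\mu<C_\nu\}$ is an interval of full $\mu$-measure. This is the definition of irreducibility in [AM2], and it is all we use here. By [AM1, Proposition 1.8] it is equivalent to
$$\int_{1-\theta}^1Q_\mu<\int_{1-\theta}^1Q_\nu\qquad(0<\theta<1).\tag{4}$$

Let $w_n$ be a median of $a_n(X)$, and suppose that $(A_n)$ is not tight. By symmetry we may assume that, along a subsequence, $P(A_n>t_n)\ge\delta>0$ with $t_n\to\infty$. Split $[0,t_n]$ into $\lfloor\sqrt{t_n}\rfloor$ equal intervals. Let $r_n$ be the midpoint of one that is least likely to contain $A_n$.

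The events $B_n=\{A_n>r_n\}$ and $B_n'=\{A_n+Z_n>r_n\}$ satisfy $P(B_n\triangle B_n')\to0$. We may assume $P(B_n)\to\theta\in[\delta,\frac12]$. Since $(W_n,Y)$ has monotone support,
$$\int_{1-P(B_n')}^1Q_\nu=E_n[Y1_{B_n'}]=E[X1_{B_n}]+o(1)\le\int_{1-P(B_n)}^1Q_\mu+o(1).$$
This contradicts (4). ∎

## 3. The staircase

We construct irreducible pairs and a nonintegrable convex function $\phi$ whose Jensen gap is finite under *every* martingale coupling. This constrains all couplings, and it forces any Bass potential $v^*$ to grow no faster than $\phi$. Section 4 shows that such slow growth is incompatible with the tail of $q$. A planar convex function with a similar alternating cell structure is used in [BHP] to prove non-uniqueness.

Constants $c,C>0$ may change from line to line but do not depend on the running indices. Let $\bar y$ denote the projection of $y$ onto the plane spanned by $e_1,e_2$.

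### Construction

Fix parameters
$$\Lambda>2,\qquad G=\Lambda/2,\qquad 1/G<m<1,\qquad \max(G,2/m)<\Gamma<\Lambda .$$
Such a $\Gamma$ exists for every admissible $\Lambda$ and $m$.

Let $f_k=e_1$ for even $k$ and $f_k=e_2$ for odd $k$. Put $s_k=\sum_{j\ge k}2^{-j}f_j$, and let $s(t)$, $t\ge0$, be the piecewise linear curve with $s(k)=s_k$. This is a staircase descending to the origin. Both of its coordinates are nonincreasing and comparable to $2^{-t}$. Define
$$u_k^\pm=s(k\pm\tfrac23),\qquad b_1=4(\Lambda e_1-e_2),\qquad b_2=4(\Lambda e_2-e_1).$$

If $d\ge3$, we also allow a set $K$ of positive integers, with lengths $L_k>0$ and weights $0<\varepsilon_k\le G^{-k}$ for $k\in K$. If $d=2$, take $K=\emptyset$. Consider the following *pieces*.

| Piece | Uniform law on | Weight | Barycentre |
|---|---|---|---|
| base | $b_1,\ b_2,\ u_0^+$ | $1$ | $x_0$ |
| chord $k\ge1$ | $u_k^-,\ u_k^+$ | $m^k$ | $x_k$ |
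| needle $k\in K$ | $s_k\pm L_ke_3$ | $\varepsilon_k$ | $s_k$ |

Let $\nu$ be the normalised weighted sum of the pieces, and let $\mu$ be the corresponding sum of Dirac masses at the barycentres. We assume $\sum\varepsilon_kL_k<\infty$, so that $\nu\in\mathcal P_1$. The barycentres are distinct: their coordinate sums are respectively more than $\frac83$, exactly $\frac73\,2^{-k}$, and exactly $2\cdot2^{-k}$.

Let $\Delta_k$ be the triangle with vertices $b_1,b_2,u_k^+$. Then
$$s(t)\in\operatorname{ri}\Delta_k\qquad\text{for }t<k+\tfrac23.\tag{5}$$
Indeed, the vectors $b_1-u_k^+$ and $b_2-u_k^+$ have signs $(+,-)$ and $(-,+)$, and both have positive coordinate sum. The open cone they span therefore contains every nonzero vector with nonnegative coordinates, including $s(t)-u_k^+$. Also, $s(t)$ lies strictly below the line through $b_1$ and $b_2$.

**Lemma 2.** *The pair $(\mu,\nu)$ is irreducible.*

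*Proof.* Call a finite family of pieces *mixed* if its two partial sums admit a martingale coupling that charges every pair of atoms. A single piece is mixed.

Take two disjoint mixed families, with couplings $\pi',\pi''$ and normalised first marginals $\mu',\mu''$. Suppose the relative interiors of their convex hulls meet. Then there are probability measures $\rho',\rho''$ with the same barycentre whose supports are the terminal atoms of the respective families. For small $\epsilon>0$, the coupling
$$\pi'+\pi''+\epsilon(\mu'-\mu'')\otimes(\rho''-\rho')$$
shows that the union is mixed.

By (5), the base and chords $1,\dots,k-1$ have hull $\Delta_{k-1}$, and $u_k^-\in\operatorname{ri}\Delta_{k-1}$. So we may add the chords one by one, up to any index $k$. We may then add the needles $j\le k$, since each $s_j$ remains in the relative interior of the hull. Coupling every remaining piece with its own barycentre proves the claim. ∎

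### A constraint on all martingale couplings

Put $\gamma_k=\Lambda^k+\Gamma^k$. Define affine functions $\ell_k$, $k\ge0$, by
$$\nabla\ell_k=-\gamma_kf_k-\gamma_{k-1}f_{k-1},\qquad \ell_0(s_0)=0,\qquad \ell_{k+1}(s_k)=\ell_k(s_k).$$
Set $\phi=\sup_k\ell_k$ and $D_k=\phi-\ell_k\ge0$. These functions depend only on $\bar y$. We have
$$\ell_{k+1}(y)-\ell_k(y)=(\gamma_{k+1}-\gamma_{k-1})\,f_{k+1}\cdot(s_k-y).\tag{6}$$
At $y=s(t)$, this is nonpositive for $t\le k$, zero for $k\le t\le k+1$, and nonnegative for $t\ge k+1$. Therefore
$$\phi(s(t))=\ell_k(s(t))\qquad\text{if }|t-k|\le1.$$
In particular, $\phi(s(t))$ increases with $t$, and $\phi(s_{k+1})-\phi(s_k)=2^{-k}\gamma_k$. So $\phi(s_k)$ is comparable to $G^k$ for $k\ge1$. Moreover,
$$\ell_k(b_i)\le CG^k-4(\Lambda\gamma_{k-1}-\gamma_k)=CG^k-4(\Lambda-\Gamma)\Gamma^{k-1}.$$
Since $\Gamma>G$, we get $\phi(b_i)<\infty$.

Every atom $y$ of $\nu$ other than $b_1,b_2$ has $\bar y=s(t)$ for some $t\in\frac13\mathbb Z$, which we call its *level*. For large $k$,
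$$D_k(y)\ge\begin{cases}c\Lambda^k2^{-t}&\text{if } t<k-1,\\ cG^t&\text{if } t>k+1,\\ c\Gamma^k&\text{if } y\in\{b_1,b_2\}.\end{cases}\tag{7}$$
For the first case, use $D_k\ge\ell_{k-1}-\ell_k$ and (6). Within the time interval $[t,\min(t+2,k-1)]$, the staircase moves parallel to $f_k$ for time at least $\frac13$. Hence $f_k\cdot(s(t)-s_{k-1})\ge c2^{-t}$. For the second case, take $j=\lfloor t-\frac43\rfloor\ge k$ and use $D_k\ge\ell_{j+1}-\ell_j\ge cG^j$ at $s(t)$. The third case follows from the bound on $\ell_k(b_i)$.

**Lemma 3.** *Every $\pi\in\mathcal M(\mu,\nu)$ has the following properties.*

1. *The atoms of level at least $k$ have total $\pi_{x_0}$-mass at most $CG^{-k}$.*
2. *$\pi_{x_k}(\{u_k^\pm\})\to\frac12$ for each sign.*
3. *Suppose that $\sum_{k\in K}\varepsilon_kG^k=\infty$ and that $1\le L_j/L_k\le G^{j-k}$ for $k<j$ in $K$. Then, along an infinite subset of $K$, the $\pi_{s_k}$-masses of both points $s_k\pm L_ke_3$ tend to $\frac12$.*

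*Proof.* Let $\phi_n=\max_{k\le n}\ell_k$. By (6), $\phi_n$ equals $\ell_{\min(k,n)}$ at both ends of chord $k$, and hence on the whole chord. It is constant on each needle. Only the base therefore contributes to $\int\phi_n\,d(\nu-\mu)$, and this quantity is bounded in $n$ because $\phi(b_i)<\infty$. Monotone convergence and Fatou's lemma give
$$\sum_x\mu(\{x\})\Big(\int\phi\,d\pi_x-\phi(x)\Big)<\infty,\tag{8}$$
where every term is nonnegative. Part 1 follows from Markov's inequality.

For part 2, note that $\phi(x_k)=\ell_k(x_k)$. So (8) gives $\int D_k\,d\pi_{x_k}\le Cm^{-k}$. Let $\mathcal E_k$ be the set of atoms covered by (7). On this set, $D_k(y)\ge c(\Gamma/2)^k(1+2^k|\bar y-s_k|)$. Hence
$$\int_{\mathcal E_k}(1+2^k|\bar y-s_k|)\,d\pi_{x_k}\le C\Big(\frac2{m\Gamma}\Big)^k\to0 .$$
The atoms of levels $k-1,k,k+1$ belong to needles, so their $\pi_{x_k}$-mass is at most $C(mG)^{-k}\to0$.

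Write $\bar y=s_k+\theta_1(s_{k-1}-s_k)+\theta_2(s_{k+1}-s_k)$. All atoms considered so far contribute $o(1)$ to the mass and to the mean of $\theta$, and that mean is $(\frac13,\frac13)$. The four remaining atoms have coordinates
$$(\tfrac23,0),\quad(\tfrac13,0),\quad(0,\tfrac13),\quad(0,\tfrac23).$$
Since $\theta_1+\theta_2$ has mean $\frac23$, the masses of the middle two tend to zero. The outer two are $u_k^\pm$, and their masses must tend to $\frac12$.

For part 3, put $H_k=D_{k-1}+D_{k+1}$. Since $H_k(s_k)=0$, (8) gives $\sum_k\varepsilon_k\int H_k\,d\pi_{s_k}<\infty$. Thus $G^{-k}\int H_k\,d\pi_{s_k}\to0$ along an infinite subset of $K$. By (7) and the assumption on the lengths, every atom with $\bar y\ne s_k$ satisfies
$$H_k(y)\ge cG^k(1+|y_3|/L_k).$$
Along the subset, these atoms contribute $o(1)$ to the mass and to the mean of $y_3/L_k$. That mean is zero, which proves part 3. ∎

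### A growth bound for convex functions

**Lemma 4.** *Let $\psi$ be a convex function on the half-plane $\{y_1+y_2>0\}$, with values in $(-\infty,\infty]$, that is subdifferentiable at $b_1$ and $b_2$. Suppose that for all large $k$ there are $\xi_k^\pm\in\partial\psi(u_k^\pm)$ with $|\xi_k^+-\xi_k^-|\le C2^k$. Then $\psi(s_k)\le CG^k$.*

*Proof.* Let $\alpha_k$ and $\beta_k$ be the positive parts of $-\xi_k^+\cdot f_k$ and $-\xi_k^+\cdot f_{k-1}$.

The vector $u_{k+1}^--u_k^+$ is a positive multiple of $f_k$. Monotonicity of $\partial\psi$ gives $(\xi_{k+1}^--\xi_k^+)\cdot f_k\ge0$, and so
$$\beta_{k+1}\le\alpha_k+C2^k .$$

Next take $b=4(\Lambda f_{k-1}-f_k)\in\{b_1,b_2\}$. Monotonicity between $b$ and $u_k^+$ gives $\xi_k^+\cdot(b-u_k^+)\le C$. The $f_{k-1}$-coordinate of $b-u_k^+$ lies in $(0,4\Lambda]$, and its $f_k$-coordinate is at most $-4$. Hence
$$\alpha_k\le\Lambda\beta_k+C .$$

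Since $\Lambda>2$, these two inequalities imply $\alpha_k+\beta_k\le C\Lambda^k$. The vector $u_{k-1}^+-u_k^+$ has nonnegative coordinates of size $O(2^{-k})$. Therefore
$$\psi(u_k^+)-\psi(u_{k-1}^+)\le-\xi_k^+\cdot(u_{k-1}^+-u_k^+)\le CG^k .$$
Summing gives $\psi(u_k^+)\le CG^k$. Convexity and (5) finish the proof. ∎

## 4. Non-existence: proofs of Theorems B and C

Suppose that $(a,v)$ is a Bass pair for two discrete marginals, with coupling $\pi$. Put $\psi=v^*$. After a translation and the addition of a constant, $v(0)=0$, so $\psi\ge0$. The function $\psi$ is subdifferentiable at every terminal atom. For each initial atom $x$ we use two facts.

**(F1)** If $\pi_x(\{y\})\ge\delta$, then $\partial\psi(y)$ contains a point within distance $R$ of $a(x)$. Here $R$ is any radius with $q(|z|>R)<\delta$.

**(F2)** If $W=a(x)+Z$ and $Y=\nabla v(W)\sim\pi_x$, then $W\cdot Y\ge v(W)\ge W\cdot y-\psi(y)$ for all $y$.

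For the pair of Section 3, combine (F1) with Lemma 3(2), and apply Lemma 4 to the restriction of $\psi$ to the plane. This gives
$$\psi(s_k)\le CG^k.\tag{9}$$

### Dimension at least three

Put $N(t)=q\{z:|z|>t,\ |z_3|\ge|z|/\sqrt d\}$.

**Proposition 5.** *The pair of Section 3 admits no $q$-Bass martingale if its needles satisfy:*

- *(i) $\sum_{k\in K}\varepsilon_kG^k=\infty$;*
- *(ii) $2\le L_j/L_k\le G^{j-k}$ for $k<j$ in $K$;*
- *(iii) for every $C>0$, we have $\sum_{j\in K,\,j\ge k}\varepsilon_j<N(CG^k/L_k)$ for all large $k\in K$.*

*Proof.* Suppose a Bass pair exists. By (ii), $L_k\to\infty$ and $L_k\le CG^k$. Let $k$ be a large index in the subset given by Lemma 3(3).

By (F1), $\psi$ has subgradients at the two points $s_k\pm L_ke_3$ that differ by at most $C$. Add the two subgradient inequalities at $s_k$ and use (9):
$$\psi(s_k+L_ke_3)+\psi(s_k-L_ke_3)\le2\psi(s_k)+CL_k\le CG^k .$$
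Both terms on the left are nonnegative. Thus (F2) at $x_0$ gives
$$W\cdot Y\ge W\cdot s_k+L_k|W_3|-CG^k .$$
The projection $\bar Y$ is bounded. On the event $|Y_3|\le L_k/2$ we therefore have $\frac12L_k|W_3|\le C|W|+CG^k$. If also $|Z_3|\ge|Z|/\sqrt d$, then for large $k$ this implies $|Z|\le CG^k/L_k$. Consequently,
$$N(CG^k/L_k)\le\pi_{x_0}(|y_3|>L_k/2)\le\frac{\nu(|y_3|>L_k/2)}{\mu(\{x_0\})}=\sum_{j\in K,\,j\ge k}\varepsilon_j .$$
This contradicts (iii). ∎

**Proof of Theorem B(2).** Suppose $q\notin\mathcal P_{p'}$. After permuting coordinates, the restriction of $q$ to $\{|z_3|\ge|z|/\sqrt d\}$ has infinite $p'$-th moment if $p>1$, and unbounded support if $p=1$. Take $G=8^p$, $m=\frac12$ and $\tau=G/8$.

For each $n\ge1$ there are finite sets $K_n$, with arbitrarily large minimum, and weights $\varepsilon_k>0$ such that
$$\sum_{k\in K_n}\varepsilon_kG^k=1,\qquad \sum_{j\in K_n,\,j\ge k}\varepsilon_j\le\frac{N(n^3\tau^k)}n\quad(k\in K_n).$$
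If $p=1$, then $\tau=1$, and one large index $k$ with $\varepsilon_k=G^{-k}$ suffices. If $p>1$, put
$$\delta_k=\frac{N(n^3\tau^k)-N(n^3\tau^{k+1})}{n}.$$
Since $G=\tau^{p'}$, we have $\sum_k\delta_kG^k=\infty$. We can therefore choose suitable weights $\varepsilon_k\le\delta_k$.

Choose these sets successively, with $\min K_{n+1}>\max K_n$ and $\sum_{j\ge\min K_{n+1}}G^{-j}\le\min_{k\in K_n}\varepsilon_k$. Let $K=\bigcup_nK_n$, and put $L_k=8^k/n^2$ for $k\in K_n$. Then
$$\sum_k\varepsilon_kL_k^p=\sum_nn^{-2p}<\infty,$$
so $\mu,\nu\in\mathcal P_p$.

Conditions (i) and (ii) hold, the latter because $8n^2/(n+1)^2\ge2$. For $k\in K_n$ we have $G^k/L_k=n^2\tau^k$ and
$$0<\sum_{j\in K,\,j\ge k}\varepsilon_j\le\frac2nN(n^3\tau^k).$$
This gives (iii) once $n>\max(C,2)$. Lemma 2 and Proposition 5 show that $q$ is not $p$-universal. ∎

**Proof of Theorem C.** The inequality $st\le4s\sqrt{\log(2+s)}+te^{t^2/16}$ for $s,t\ge0$ gives (1), and hence existence.

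For the counterexample, take $G=8$, $m=\frac12$ and $K=\{k_1<k_2<\cdots\}$, with
$$\varepsilon_{k_n}=G^{-k_n},\qquad L_{k_n}=nG^{k_n}/\sqrt{k_n}.$$
If $k_n$ grows fast enough, then (ii) holds and
$$\varepsilon_{k_n}L_{k_n}\,\omega(2L_{k_n})=n\,\omega(2L_{k_n})/\sqrt{k_n}\le2^{-n}.$$
Thus $\int|y|\,\omega(|y|)\,d\nu<\infty$. Condition (i) is clear. Since $N(t)\ge ce^{-t^2}$, we have $N(C\sqrt{k_n}/n)>2G^{-k_n}$ for large $n$, which gives (iii). ∎

### Planar examples: proof of Theorem B(3)

Suppose $q\notin\mathcal P_r$ for some $0<r<p'$. Finitely many rotations of any nonempty open cone $V$ cover $\mathbb R^d\setminus\{0\}$. After rotating $q$, we may thus assume $\int_V|z|^r\,dq=\infty$ for a cone $V$ of our choice. Put $N_V(t)=q(V\cap\{|z|>t\})$. We use no needles.

**The case $p=\infty$.** Here $r<1$. Take $V=\{z_1,z_2<-|z|/2\}$ and $m=\frac12$, and choose $\Lambda\ge6$ with $\Lambda^r<G$. The pair $(\mu,\nu)$ is compactly supported. Suppose it has a Bass pair, and use (F2) at $x_0$.

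If $Z\in V$, $|Z|>2\Lambda^k$ and $k$ is large, then $|W|\ge\Lambda^k$ and $W_1,W_2\le-|W|/3$. Taking $y=s_k$ and using (9), we get $W\cdot Y\ge-C2^{-k}|W|$. On the other hand,
$$W\cdot b_i\le-4|W|,\qquad W\cdot s(t)\le-c2^{-t}|W| .$$
So $Y$ has level at least $k-C$. Lemma 3(1) yields $N_V(2\Lambda^k)\le CG^{-k}$. Since $\Lambda^r<G$, this makes $\int_V|z|^r\,dq$ finite, a contradiction.

**The case $p<\infty$.** Take $V=\{z_2>|z|/2\}$. Choose $\sigma>p$ with $r<\sigma'$. Put $\Lambda=2^\sigma$, and take $2^{1-\sigma}<m<2^{1-p}$.

We send the tip of the staircase to infinity by a change of numéraire, as in [CLM]. On the half-plane put
$$\lambda(y)=y_1+y_2,\qquad \Pi(y)=(y_1e_1+e_2)/\lambda(y).$$
Let $\mu'$ and $\nu'$ be the normalisations of $\Pi_\#(\lambda\mu)$ and $\Pi_\#(\lambda\nu)$. The vector $\lambda(y)(1,\Pi y)$ is an invertible linear function of $(1,y)$. Therefore
$$\pi'_{\Pi x}(\{\Pi y\})=\frac{\lambda(y)}{\lambda(x)}\,\pi_x(\{y\})$$
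defines a bijection from $\mathcal M(\mu,\nu)$ to $\mathcal M(\mu',\nu')$. In particular, $(\mu',\nu')$ is irreducible.

The first coordinate is bounded on $\operatorname{supp}\nu'$, and the second coordinate of $\Pi s(t)$ is comparable to $2^t$. Since $\sum_km^k2^{(p-1)k}<\infty$, the new pair lies in $\mathcal P_p$.

Suppose it has a Bass pair, with potential $\psi=v^*\ge0$ and coupling $\pi'$. By Lemma 3(2), the masses $\pi'_{\Pi x_k}(\{\Pi u_k^\pm\})$ are bounded below for large $k$. By (F1), there are affine minorants $h_k^\pm$ of $\psi$, touching it at $\Pi u_k^\pm$, whose gradients differ by $O(1)$. The difference $h_k^+-h_k^-$ vanishes somewhere on the segment joining these two points. Its coefficients are therefore $O(2^k)$.

The functions $\lambda\cdot(h_k^\pm\circ\Pi)$ are affine. They support the convex function $\lambda\cdot(\psi\circ\Pi)$ at $u_k^\pm$, and their gradients differ by $O(2^k)$. Supporting functions at $b_1,b_2$ arise in the same way. Lemma 4 now gives $\psi(\Pi s_k)\le C\Lambda^k$.

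Use (F2) at $\Pi x_0$ with $y=\Pi s_{k+2}$, whose second coordinate is $2^{k+1}$. Fix a large constant $C'$. If $Z\in V$, $|Z|>C'G^k$ and $k$ is large, then $W_2\ge|W|/3$ and
$$Y_2\ge2^{k+1}-C-C\Lambda^k/|W|\ge2^k .$$
By Lemma 3(1), $\pi'_{\Pi x_0}(y_2\ge2^k)\le C2^{-k}G^{-k}$. Hence $N_V(C'G^k)\le C\Lambda^{-k}$. Since $r<\sigma'$ means $G^r<\Lambda$, we again get $\int_V|z|^r\,dq<\infty$, a contradiction. ∎

## 5. Proof of Theorem D

For a Bass pair on the line, extend a version of $v'$ to a nondecreasing map $T:\mathbb R\to[-\infty,\infty]$. Call $x\in\operatorname{supp}\mu$ *typical* if $\pi_x=T(a(x)+\cdot)_\#q$ has mean $x$ and is carried by $\overline{I_i}$ when $x\in I_i$, and by $\{x\}$ when $x$ lies in no $I_i$.

Almost every $x$ is typical, and $a$ is strictly increasing on typical points. By monotonicity, $T$ maps the interval
$$J_x=a(x)+(z_-,z_+)$$
into the closed convex hull of $\operatorname{supp}\pi_x$.

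**Necessity.** The intervals $J_x$ of distinct typical points outside $\bigcup_iI_i$ are disjoint. There are therefore only countably many such points, and $\eta$ is purely atomic.

Suppose both $z_\pm$ are finite, and choose one typical point in each block. A real number belongs to the closures of at most three blocks. So no point lies in more than three of the chosen intervals $J_x$. These intervals have equal length, and those belonging to blocks between two given blocks lie in a bounded set. Hence there are finitely many such blocks.

Now let $c\in\operatorname{supp}\mu_i$ be an inner right endpoint of $I_i$. As $x\uparrow c$ through typical points, $a(x)$ increases to a limit $\bar a$. This limit is finite because there is a block further right. We have $T\le c$ on $(-\infty,\bar a+z_+)$, and so
$$x\le\int T(\bar a+z)\,q(dz)\le c$$
for these $x$. It follows that $T=c$ on $\bar a+(z_-,z_+)$. Thus $\pi_x(\{c\})>0$ for typical $x\in I_i$ near $c$, and $\nu_i(\{c\})>0$. Left endpoints are symmetric.

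If $z_+=\infty$, then $\sup\operatorname{supp}\pi_x=\sup T=:r$ for every typical $x$. So every block has right endpoint $r$. If both $(l,r)$ and $\{r\}$ occur, then $T=r$ on a half-line, and every $\pi_x$ charges $r$. If also $z_-=-\infty$, all blocks have the same left endpoint too, and there is only one block.

**Sufficiency.** Each normalised pair $(\mu_i,\nu_i)$ satisfies (4). Steps 1, 2 and 4 of Section 2, with clipped $Z_n$, give a solution $(a_i,T_i)$. Clip $T_i$ to the closure of $I_i$ in the extended line, which changes nothing almost surely. For a block $\{x\}$, use $a=0$ and $T\equiv x$. This settles the case of one block.

In the two-block case with $z_+=\infty$, we have $T_1=r$ on some half-line $[w,\infty)$. It suffices to set $a(r)=w-z_-$.

Finally let both $z_\pm$ be finite. If $c$ is an inner right endpoint of $I_i$, then $a_i$ is bounded above on typical points, for one of two reasons.

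- If $c\notin\operatorname{supp}\mu_i$, use that $\int T_i(a+z)\,q(dz)\to c$ as $a\to\infty$.
- If $\nu_i(\{c\})>0$, then $T_i=c$ on some half-line $[w,\infty)$. So $x<c$ forces $a_i(x)+z_-<w$.

The same holds at left endpoints. For each block, take the smallest interval containing all its intervals $J_x$. It is bounded on every side where another block lies, and its length is at least $z_+-z_-$.

The blocks are ordered like an interval of integers. We can therefore translate the solutions so that these intervals are consecutive, in the order of the blocks. The maps glue to a nondecreasing function, and its primitive gives a Bass pair.

**Uniqueness of the martingale.** We may assume that $\nu$ is not a Dirac mass. Realise two solutions on the same $(X,Z)$:
$$Y=T(a(X)+Z),\qquad \tilde Y=\tilde T(\tilde a(X)+Z).$$
Put $h=a-\tilde a$. For $y\in I=\operatorname{int}\operatorname{conv}\operatorname{supp}\nu$, let $t(y)=\inf\{w:T(w)>y\}\in\mathbb R$, and define $\tilde t(y)$ similarly.

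The variable $S_y=1_{\{Y>y\}}-1_{\{\tilde Y>y\}}$ has mean zero. Almost surely, $h(X)>t(y)-\tilde t(y)$ on $\{S_y=1\}$, and the reverse strict inequality holds on $\{S_y=-1\}$. Therefore
$$E[S_y\arctan h(X)]=E\big[S_y\big(\arctan h(X)-\arctan(t(y)-\tilde t(y))\big)\big]\ge0,$$
with equality only if $S_y=0$ a.s. The integral of the left side over $y\in I$ is $E[(Y-\tilde Y)\arctan h(X)]$. This is zero by the martingale property. Hence $Y=\tilde Y$ a.s.

**Uniqueness of the Bass measure.** Suppose also that the pair is irreducible and $\operatorname{supp}q$ is an interval. Consider points $x\in I$ that are typical for both solutions, with the same $\pi_x$. Let $O_x=\operatorname{int}\operatorname{conv}\operatorname{supp}\pi_x$. For $y\in O_x$,
$$q((t(y)-a(x),\infty))=\pi_x((y,\infty))=q((\tilde t(y)-\tilde a(x),\infty))\in(0,1).$$
It follows that $t-\tilde t=h(x)$ on $O_x$. The open intervals $O_x$ cover $I$, because $C_\mu<C_\nu$ there. Hence $t-\tilde t$ is constant on $I$.

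No $O_x$ is empty. Otherwise $T=x$ on $J_x$, while $x\in O_{x'}$ for some $x'$. The interval $J_{x'}$ would then contain points on both sides of its translate $J_x$, which is impossible. Thus $h$ is $\mu$-a.e. constant. ∎

## References

[AM1] B. Acciaio, A. Marini, *Existence of $q$-Bass martingales in the semidiscrete setting*, arXiv:2607.15872.

[AM2] B. Acciaio, A. Marini, *Fixed points for the $q$-Bass martingale: existence, stability, and convergence*, arXiv:2609.07351.

[BBST] J. Backhoff-Veraguas, M. Beiglböck, W. Schachermayer, B. Tschiderer, *Existence of Bass martingales and the martingale Benamou–Brenier problem in $\mathbb R^d$*, arXiv:2306.11019.

[BHP] M. Beiglböck, M. Hasenbichler, G. Pammer, *Bass martingales need not stretch*, arXiv:2611.06758.

[BJ] M. Beiglböck, N. Juillet, *On a problem of optimal transport under marginal martingale constraints*, Ann. Probab. 44 (2016).

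[CLM] L. Campi, I. Laachir, C. Martini, *Change of numeraire in the two-marginals martingale transport problem*, Finance Stoch. 21 (2017).

[E] E. Ercan, *Vector balancing in convex order*, arXiv:2609.38228.

[GM] W. Gangbo, R. J. McCann, *The geometry of optimal transportation*, Acta Math. 177 (1996).

[HJLOP] M. Hasenbichler, B. Joseph, G. Loeper, J. Obłój, G. Pammer, *The martingale Sinkhorn algorithm*, arXiv:2310.13797.

[Ma] A. Marini, *$q_x$-Bass martingales: optimality, existence and convergence*, arXiv:2610.20920.

[Mc] R. J. McCann, *Existence and uniqueness of monotone measure-preserving maps*, Duke Math. J. 80 (1995).

[T] B. Tschiderer, *$q$-Bass martingales*, arXiv:2402.05669.
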